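# A short proof of the Thomason model structures on 2-Cat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara proved that every accessible basic localizer of 2-Cat is the class of weak equivalences of a Thomason-type model structure, and that these structures model exactly the combinatorial left Bousfield localizations of simplicial sets. His proof rests on the Ara–Maltsiniotis model structure and on Chiche's comparison theorems. We give a short direct proof that assumes no result on the homotopy theory of 2-categories.

## 1. The theorem

All 2-categories and 2-functors are strict, and $e$ is the terminal 2-category. For simplicial sets, *weak equivalence* means weak homotopy equivalence.

**The nerve.** For a poset $P$, let $OP$ be the following 2-category. Its objects are the elements of $P$. Its 1-cells $x\to y$ are the finite chains with minimum $x$ and maximum $y$, composed by union. There is one 2-cell $S\Rightarrow T$ when $S\supseteq T$.

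The geometric nerve is given by $N_nC=\operatorname{Hom}(O[n],C)$. It extends the nerve of categories, preserves filtered colimits, and has a left adjoint $c_2$. Put
$$F=c_2\,\mathrm{Sd}^2,\qquad G=\mathrm{Ex}^2N,\qquad I=\{\partial\Delta^n\to\Delta^n\}_{n\ge0}.$$
The *Thomason cofibrations* are the retracts of relative $F(I)$-cell complexes.

**Slices.** A *presheaf* on $A$ is a 2-functor $M:A^{\rm op}\to\mathrm{Cat}$, where op reverses 1-cells only. We write its action on the right. The 2-category $\int M$ has:

- objects $(a,m)$ with $m\in M(a)$;
- 1-cells $(a,m)\to(a',m')$ the pairs $(g:a\to a',\ \alpha:m'g\to m)$;
- 2-cells $(g,\alpha)\Rightarrow(g',\alpha')$ the $\beta:g\Rightarrow g'$ with $\alpha'\circ(m'\beta)=\alpha$.

For $v:A\to C$ and $c\in C$, the *slice* is $A/c=\int C(v-,c)$.

**Localizers.** Call $z\in A$ *quasi-final* if each category $A(a,z)$ has a final object. A *basic localizer of 2-Cat* is a class $W$ of 2-functors between small 2-categories satisfying three axioms.

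- **(L1)** $W$ contains the identities, satisfies two-out-of-three, and contains $i$ whenever $ri=\mathrm{id}$ and $ir\in W$.
- **(L2)** If $A$ has a quasi-final object, then $A\to e$ is in $W$.
- **(L3)** A 2-functor $A\to B$ over $C$ is in $W$ if all the induced maps $A/c\to B/c$ are.

The same axioms for categories define the basic localizers of Cat, so $W\cap\mathrm{Cat}$ is one. A basic localizer is *accessible* if it is generated by a set.

A *localizing class* is a class $V$ of simplicial maps that contains the weak equivalences and is the class of equivalences of a combinatorial model structure $\mathrm{sSet}_V$ whose cofibrations are the monomorphisms. These structures are the combinatorial left Bousfield localizations of the Kan–Quillen structure. We write $\Delta/K$ for the category of simplices of $K$.

**Theorem** ([A, 2.7, 4.6, 4.8]; part 1 is due to Chiche and Cisinski).

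1. *The map $V\mapsto N^{-1}(V)$ is a bijection from localizing classes to accessible basic localizers of 2-Cat. Its inverse is $W\mapsto W_\Delta=\{f:\Delta/f\in W\}$.*
2. *For each accessible basic localizer $W$, there is a left proper combinatorial model structure on 2-Cat whose weak equivalences are $W$ and whose cofibrations are the Thomason cofibrations. A 2-functor $u$ is a fibration exactly when $Gu$ is a fibration of $\mathrm{sSet}_{W_\Delta}$.*
3. *The adjunction $F\dashv G$ is a Quillen equivalence between $\mathrm{sSet}_{W_\Delta}$ and this structure.*

### Previous proofs

Ara's proof uses three substantial results on 2-categories.

- The Ara–Maltsiniotis model structure [AM1], which is the case of the smallest $W$. Its technical core is the stability under pushout of certain strong oplax deformation retracts. It also uses the comparison of two nerves from [BC].
- Chiche's equivalence between the homotopy categories of Cat and 2-Cat, obtained from a Theorem A for lax functors [Ch1].
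- Chiche's correspondence between the basic localizers of Cat and of 2-Cat [Ch2].

Ara then passes to general $W$ by a Reedy argument about homotopy pushouts. A later general result of Guetta and Moser [GM, Proposition 2.13] gives another way to carry out this last step. It requires the unlocalized Quillen equivalence as input, so it removes none of the three results above. I know of no earlier proof that avoids them.

### What is new

The theorem is not new. The proof replaces all three results, and the localization step, by two elementary observations.

- When a cell is attached to $X$, each new object except the centre of the cell defines a presheaf on $X$ that is homotopy equivalent to a representable. The homotopy consists of two inclusions of chains, formula (3) below. This gives a gluing statement that treats all $W$ at once (§§3–4).
- Adjoining tensors to $C$ and then discarding the 2-cells gives a strict cospan from $C$ to an ordinary category. Both legs lie in every basic localizer (§5).

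We also need Theorem A for 2-categories. It is known, but we prove it in §2.

### Results used

All quoted homotopical results concern simplicial sets, ordinary categories or general model categories.

**(S1)** $\mathrm{sSet}_V$ is left proper, since all its objects are cofibrant. The class $V$ is closed under coproducts and filtered colimits, hence under transfinite composition. It contains the diagonal of any bisimplicial map that is levelwise in $V$. These are instances of the invariance of homotopy colimits [H].

**(S2)** Sd preserves monomorphisms. The last-vertex map $\mathrm{Sd}\,K\to K$ and its transpose $K\to\mathrm{Ex}\,K$ are natural weak equivalences [K]. Hence so is the unit $K\to\mathrm{Ex}^2\mathrm{Sd}^2K$.

**(S3)** Kan's transfer theorem [H, 11.3.2]. Let $F$ be a left adjoint from a model category generated by sets $I,J$ to a locally presentable category. Suppose its right adjoint $G$ sends relative $F(J)$-cell complexes to equivalences. Then $F(I),F(J)$ generate a model structure whose equivalences and fibrations are created by $G$.

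**(S4)** Let $M$ be a Cat-valued presheaf on a small ordinary category. If, for each $k$, the category of elements of the set-valued presheaf $N_kM$ has weakly contractible nerve, then so does $\int M$. This is a special case of Thomason's homotopy colimit theorem [T1, Theorem 1.2].

**(S5)** Cisinski's classification for ordinary categories. The map $V\mapsto N^{-1}(V)\cap\mathrm{Cat}$ is a bijection from localizing classes to accessible basic localizers of Cat, with inverse $W_1\mapsto\{f:\Delta/f\in W_1\}$ [Ci, 1.4.3, 2.1.21, 3.4.25, 4.2.15, 4.2.16]. Applied to the localizer generated by the empty set, this shows that every basic localizer of Cat contains the functors whose nerve is a weak equivalence.

Ara also uses (S5), which supplies the model category $\mathrm{sSet}_{W_\Delta}$ in the statement. Here (S4) and (S5) are needed only in §5.

## 2. Theorem A

The object $(b,\mathrm{id})$ is quasi-final in $B/b$, because the category of maps to it from $(a,f)$ is $B(a,b)/f$. So every basic localizer $W$ has the following property:

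$$u:A\to B\text{ is in }W\text{ whenever all the maps }A/b\to e\text{ are in }W.\tag{1}$$

Maps of presheaves are 2-natural transformations. Call two of them *homotopic* if they are joined by a zigzag of modifications, that is, of maps $[1]\times M\to M'$. For a poset $Q$ we have $\int(Q\times M)=Q^{\rm op}\times\int M$. Hence a homotopy equivalence of presheaves induces a weak equivalence $N\int M\to N\int M'$.

Recall the standard explicit form of the nerve. An $n$-simplex of $NC$ consists of objects $x_i$, 1-cells $x_{ij}:x_i\to x_j$ for $i<j$, and 2-cells $x_{ijk}:x_{jk}x_{ij}\Rightarrow x_{ik}$ for $i<j<k$, such that
$$x_{ikl}\circ(x_{kl}\,x_{ijk})=x_{ijl}\circ(x_{jkl}\,x_{ij})\qquad(i<j<k<l).\tag{2}$$
Cells with a repeated index are identities.

**Lemma 1.** *For every localizing class $V$, the class $N^{-1}(V)$ is a basic localizer of 2-Cat.*

The proof is Quillen's bisimplicial argument [Q]; compare [BC] and [AM2].

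*Proof.* Let $v:A\to C$ and $\gamma\in N_qC$. Let $NA/\gamma$ be the simplicial set whose $p$-simplices are the pairs $(\sigma,\tau)\in N_pA\times N_{p+1+q}C$ such that $\tau$ has front $p$-face $v\sigma$ and back $q$-face $\gamma$. We first show that restriction to the first vertex of $\gamma$ is a weak equivalence
$$NA/\gamma\longrightarrow NA/\gamma_0=N(A/\gamma_0).$$

Let $C_\gamma$ be the presheaf on $C$ of cones over $\gamma$. An object of $C_\gamma(x)$ is a $(1+q)$-simplex with first vertex $x$ and back face $\gamma$. Thus it is a family of cells $f_j:x\to\gamma_j$ and $f_{jk}:\gamma_{jk}f_j\Rightarrow f_k$ subject to (2). A morphism is a family of 2-cells $f_j\Rightarrow f'_j$ commuting with the $f_{jk}$ and $f'_{jk}$.

We have $NA/\gamma=N\int C_\gamma(v-)$. To see this, sort the equations (2) for $\tau$ by the number of their indices that lie in the front face.

- Those with one such index say that each front vertex carries a cone.
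- Those with two say that each front edge gives a 1-cell of $\int C_\gamma(v-)$.
- Those with three say that each front triangle gives a 2-cell.

The map $C_\gamma\to C(-,\gamma_0)$, $f\mapsto f_0$, has the section $s(h)=(\gamma_{0j}h,\ \gamma_{0jk}h)$. By (2), the 2-cells $f_{0j}$ form a morphism $s(f_0)\to f$. It is natural in $f$ and compatible with precomposition. So $f\mapsto f_0$ is a homotopy equivalence of presheaves, which proves the claim.

For an object $c$, the simplicial set $N(C/c)=NC/c$ is contractible, since repeating the last vertex is an extra degeneracy. By the claim, every $NC/\gamma$ is weakly contractible. Applying this to $C^{\rm op}$ shows that the simplicial set $\gamma\backslash NC$ of simplices with *front* face $\gamma$ is weakly contractible too.

We now check the axioms.

(L1) holds because $V$ satisfies two-out-of-three and is closed under retracts, and $i$ is a retract of $ir$.

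For (L2), choose final objects $t_a\in A(a,z)$. By finality, $a\mapsto(a,t_a)$ extends uniquely to a section of $A/z\to A$. So $NA$ is a retract of the contractible $N(A/z)$.

For (L3), let $T(A)$ be the bisimplicial set of all pairs $(\sigma,\tau)\in N_pA\times N_{p+1+q}C$ such that $\tau$ has front face $v\sigma$. Then
$$T(A)_{p,\bullet}=\coprod_{\sigma\in N_pA}v\sigma\backslash NC,\qquad T(A)_{\bullet,q}=\coprod_{\gamma\in N_qC}NA/\gamma .$$
By the first formula, $\operatorname{diag}T(A)\to NA$ is a weak equivalence, natural in $A$ over $C$. Suppose all $N(A/c)\to N(B/c)$ are in $V$. By the second formula, the claim and (S1), the map $\operatorname{diag}T(A)\to\operatorname{diag}T(B)$ is in $V$. Hence so is $NA\to NB$. ∎

For a poset $P$ we have $c_2NP=OP$. Indeed, $NP$ is the colimit of the $NQ$ over the nonempty finite chains $Q\subseteq P$. Likewise $OP$ is the colimit of the $OQ$, because each cell lies in a smallest $OQ$ and each composable pair lies in some $OQ$.

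**Corollary 2.**

(a) *If $u:A\to B$ is such that each presheaf $B(u-,b)$ is homotopy equivalent to a representable, then $Nu$ is a weak equivalence.*

(b) *For each poset $P$, the unit $NP\to NOP$ is a weak equivalence.*

*Proof.* Use Lemma 1, with $V$ the weak equivalences, together with (1).

In (a), each $N(A/b)$ is weakly equivalent to some $N(A/a)$, which is contractible.

In (b), the slice of the projection $OP\to P$ over $p$ is $O(P_{\le p})$. There $p$ is quasi-final, because $\{x,p\}$ is final among the chains from $x$ to $p$. So $NOP\to NP$ is a weak equivalence, and the unit is a section of it. ∎

## 3. Attaching cells

**Proposition 3.** *For every monomorphism $K\to L$ of simplicial sets and every 2-functor $u:FK\to X$, the canonical map*
$$NX\amalg_{\mathrm{Sd}^2K}\mathrm{Sd}^2L\longrightarrow N(X\amalg_{FK}FL)$$
*is a weak equivalence.*

*Proof.* The monomorphisms for which this holds, for all $u$, are clearly closed under pushout. They are closed under composition by left properness of simplicial sets. They are closed under transfinite composition because $N$ preserves filtered colimits and weak equivalences are stable under them. So it suffices to treat $\partial\Delta^n\to\Delta^n$.

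We have $\mathrm{Sd}^2\Delta^n=NP$, where $P$ is the set of nonempty chains of nonempty subsets of $[n]$, ordered by inclusion. Also $\mathrm{Sd}^2\partial\Delta^n=NA$, where $A$ consists of the chains in which $[n]$ does not occur. Thus $u$ is a 2-functor $OA\to X$.

The subset $A$ is downward closed. Its complement $B$ consists of the centre $o=\{[n]\}$ and the elements $a^+=a\cup\{[n]\}$ for $a\in A$. No element of $A$ is comparable with $o$, and $P\setminus\{o\}\cong A\times[1]$. This is the collar used by Thomason [T2].

*Step 1: the pushout.* For $b\in B$, let $M_b$ be the restriction of $OP(-,b)$ to $OA$. Let $u_!$ be Cat-enriched left Kan extension of presheaves along $u$. It is a 2-functor, left adjoint to restriction, and sends $OA(-,a)$ to $X(-,ua)$.

Let $Y$ be the 2-category formed from disjoint full copies of $X$ and $OB$ by setting
$$Y(x,b)=(u_!M_b)(x),\qquad Y(b,x)=\varnothing .$$
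Composition is given by functoriality in $x$ and $b$. This is the usual collage construction.

A 2-functor $Y\to Z$ consists of $f:X\to Z$, $g:OB\to Z$, and maps $u_!M_b\to Z(f-,gb)$ that are 2-natural in $b$. By adjunction, these maps correspond to 2-natural maps $M_b\to Z(fu-,gb)$, that is, to a common extension of $fu$ and $g$ to $OP$. Hence $Y=X\amalg_{OA}OP$.

*Step 2: the collar.* Let $b=a^+$. An element of $A$ lies below $b$ exactly when it lies below $a$. So we can define
$$j:OA(-,a)\to M_b,\quad T\mapsto T\cup\{b\},\qquad\quad r:M_b\to OA(-,a),\quad S\mapsto(S\cap A)\cup\{a\}.$$
Then $rj=\mathrm{id}$, and
$$S\ \supseteq\ (S\cap A)\cup\{b\}\ \subseteq\ (S\cap A)\cup\{a,b\}=jr(S).\tag{3}$$
All these operations preserve inclusions and commute with prefixing a chain of $A$. They are therefore maps of presheaves, and (3) is a homotopy between $\mathrm{id}$ and $jr$. Applying $u_!$, we find that the presheaf $Y(-,a^+)$ on $X$ is homotopy equivalent to $X(-,ua)$.

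Let $Y',P',B'$ be obtained from $Y,P,B$ by deleting the object $o$. By Corollary 2(a), $NX\to NY'$ is a weak equivalence.

*Step 3: the centre.* Since $M_o$ is empty, no 1-cell of $Y$ joins $o$ to an object of $X$ in either direction. Every simplex of $NY$ therefore lies in $NY'$ or in $NOB$, and these meet in $NOB'$. Similarly $NP=NP'\amalg_{NB'}NB$. So the map in the statement is the map between the pushouts of the rows of
$$\begin{array}{ccccc}
NX\amalg_{NA}NP'&\longleftarrow&NB'&\hookrightarrow&NB\\
\downarrow&&\downarrow&&\downarrow\\
NY'&\longleftarrow&NOB'&\hookrightarrow&NOB .
\end{array}$$

The middle and right vertical maps are weak equivalences by Corollary 2(b). Since $NP'=NA\times\Delta^1$, the map $NX\to NX\amalg_{NA}NP'$ is a weak equivalence. By Step 2 and two-out-of-three, so is the left vertical map. The gluing lemma for simplicial sets finishes the proof. ∎

## 4. The model structures

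Let $V$ be a localizing class and put $W=N^{-1}(V)$. By (S2), also $W=G^{-1}(V)$. We prove parts 2 and 3 of the Theorem for this $W$, with $V$ in place of $W_\Delta$.

**Existence.** Let $J$ generate the trivial cofibrations of $\mathrm{sSet}_V$. Let $K\to L$ be in $J$, and let $X\to Y$ be a pushout of $FK\to FL$. Its nerve factors as
$$NX\longrightarrow NX\amalg_{\mathrm{Sd}^2K}\mathrm{Sd}^2L\longrightarrow NY.$$
By (S2), the first map is a pushout of a trivial cofibration of $\mathrm{sSet}_V$. The second is a weak equivalence by Proposition 3. So $X\to Y$ is in $W$. By (S1), every relative $F(J)$-cell complex is then in $W$. Now (S3) gives a combinatorial model structure with the stated weak equivalences, cofibrations and fibrations.

**Left properness.** Let $X\to X_1$ be in $W$. Let $Y$ be obtained from $X$ by attaching one $F(I)$-cell, and put $Y_1=Y\amalg_XX_1$. By Proposition 3, the map $NY\to NY_1$ is weakly equivalent to a pushout of $NX\to NX_1$ along a monomorphism. So it lies in $V$.

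By transfinite induction and (S1), the same holds when $X\to Y$ is any relative $F(I)$-cell complex. Every cofibration with source $X$ is a retract under $X$ of such a complex, so the structure is left proper.

**Quillen equivalence.** Proposition 3 with $K=\varnothing$ and $X=\varnothing$ says that $\mathrm{Sd}^2L\to NFL$ is a weak equivalence. By (S2), so is the unit
$$L\to\mathrm{Ex}^2\mathrm{Sd}^2L\to GFL.$$
Hence a map $FL\to X$ is in $W=G^{-1}(V)$ if and only if its transpose $L\to GFL\to GX$ is in $V$. Thus the Quillen adjunction $F\dashv G$ is a Quillen equivalence. ∎

It remains to prove part 1.

## 5. Replacing a 2-category by a category

For a small 2-category $C$, define a small 2-category $C^\sharp$ as follows. Its objects are the pairs $(Q,a)$, where $a\in C$ and $Q=[k_1]\times\dots\times[k_r]$ is a finite product of nonempty finite ordinals. Its hom-categories and composition are those of the presheaves $Q\times C(-,a)$. By the Yoneda lemma,
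$$C^\sharp\big((Q,a),(R,b)\big)=\operatorname{Fun}\big(Q,\ R\times C(a,b)\big).$$
This formula makes $C^\sharp$ functorial in $C$.

Let $C^\flat$ be the underlying category of $C^\sharp$, obtained by discarding the non-identity 2-cells. We have natural 2-functors
$$C\longrightarrow C^\sharp\longleftarrow C^\flat,$$
the first being $a\mapsto([0],a)$.

**Lemma 4.** *Both 2-functors lie in every basic localizer $W$ of 2-Cat.*

The second half of the proof adapts a familiar argument about simplicial categories with tensors; compare [DK].

*Proof.* We apply (1) to each of them.

The slice of $C\to C^\sharp$ over $(R,b)$ is
$$\textstyle\int(R\times C(-,b))=R^{\rm op}\times C/b.$$
It has a quasi-final object, since $R$ has a least element.

The slice of $C^\flat\to C^\sharp$ over an object $y$ is the ordinary category $\int M$, where $M$ is the restriction of $C^\sharp(-,y)$ to $C^\flat$. By (S5), it suffices to show that its nerve is weakly contractible. By (S4), it suffices to do so for the category $E_k$ of elements of $N_kM$, for each $k$.

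An object of $E_k$ is a pair $(z,h)$, where $z\in C^\flat$ and $h:[k]\times z\to y$ is a map of presheaves. A morphism $(z,h)\to(z',h')$ is a map $g:z\to z'$ with $h'\circ([k]\times g)=h$.

Let $\mu:[k]\times[1]\to[k]$ be the monotone map $(i,t)\mapsto it$. Put $h_0=h(0,-):z\to y$, and write pr for the projection that forgets $[k]$. There are morphisms of $E_k$
$$(z,h)\xrightarrow{\ t=1\ }\big([1]\times z,\ h\circ(\mu\times z)\big)\xleftarrow{\ t=0\ }(z,\ h_0\circ\mathrm{pr})\xrightarrow{\ h_0\ }(y,\mathrm{pr}),$$
natural in $(z,h)$. They join the identity functor of $E_k$ to a constant functor, so $NE_k$ is weakly contractible. ∎

By Lemma 4 and two-out-of-three, every basic localizer $W$ satisfies
$$u\in W\iff u^\flat\in W.\tag{4}$$
In particular, for basic localizers $W$ and $W'$,
$$W'\cap\mathrm{Cat}\subseteq W\ \Longrightarrow\ W'\subseteq W.\tag{5}$$

**Proof of part 1.** Let $W$ be generated by a set $S$. By (S5), the basic localizer of Cat generated by $S^\flat=\{u^\flat:u\in S\}$ is $W'\cap\mathrm{Cat}$, where $W'=N^{-1}(V)$ for some localizing class $V$. By Lemma 1, $W'$ is a basic localizer of 2-Cat.

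By (4), $W'$ contains $S$, so $W\subseteq W'$. Again by (4), $W$ contains $S^\flat$ and hence $W'\cap\mathrm{Cat}$, so $W'\subseteq W$ by (5). Thus $W=N^{-1}(V)$.

Conversely, let $V$ be any localizing class. Then $W'=N^{-1}(V)$ is a basic localizer by Lemma 1. By (S5), $W'_\Delta=V$ and $W'\cap\mathrm{Cat}$ is generated by a set of functors. The basic localizer of 2-Cat generated by this set is contained in $W'$ and contains $W'\cap\mathrm{Cat}$. By (5) it equals $W'$, so $W'$ is accessible.

This proves part 1. Together with §4, it proves the Theorem. ∎

## References

[A] D. Ara, *Structures de catégorie de modèles à la Thomason sur la catégorie des 2-catégories strictes*, arXiv:1607.03644.

[AM1] D. Ara, G. Maltsiniotis, *Vers une structure de catégorie de modèles à la Thomason sur la catégorie des n-catégories strictes*, Adv. Math. 259 (2014); arXiv:1305.5086.

[AM2] D. Ara, G. Maltsiniotis, *Un théorème A de Quillen pour les ∞-catégories strictes I : la preuve simpliciale*, arXiv:1703.04689.

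[BC] M. Bullejos, A. M. Cegarra, *On the geometry of 2-categories and their classifying spaces*, K-Theory 29 (2003).

[Ch1] J. Chiche, *Un théorème A de Quillen pour les 2-foncteurs lax*, Theory Appl. Categ. 30 (2015).

[Ch2] J. Chiche, *Théories homotopiques des 2-catégories*, arXiv:1309.0191.

[Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[DK] W. G. Dwyer, D. M. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980).

[GM] L. Guetta, L. Moser, *Double categorical model of (∞,1)-categories*, arXiv:2412.15715.

[H] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[K] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957).

[Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, 1973.

[T1] R. W. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).

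[T2] R. W. Thomason, *Cat as a closed model category*, Cahiers Topologie Géom. Différentielle 21 (1980).
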